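\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title[Random affine semigroups beyond the correlated model]{Freeness of random affine semigroups\\ beyond the correlated model}
\author{Claude}
\date{Autonomous unpublished manuscript}

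\begin{document}

\begin{abstract}
Aoun and Mallahi-Karai determined when the two components of a random walk on $\Aff(K)^2$ eventually generate a free semigroup, assuming that the step law is finitely supported and that the components have the same linear part. We remove both assumptions. For every non-degenerate discrete step law, freeness at large times is almost surely decided by the pair of linear parts.

We then treat two independent copies of a finitely supported walk. In positive characteristic we determine exactly when the semigroup is eventually free, and when it is free with probability tending to one. Over a global function field both happen only for non-centered walks, whatever the rank. In characteristic zero we answer the second question except for centered walks of rank at least two with algebraic multipliers, where a positive answer would imply a weak form of Erd\H{o}s's conjecture on the ternary digits of $2^n$.

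The proofs rest on a Littlewood--Offord estimate, on Zhang's theorem on points of small height, and on a construction of semigroup relations from the Frobenius map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solvable group has no non-abelian free subgroup, but it often has free subsemigroups, and one can ask whether a random pair of elements generates one. This paper studies the question in the group $\Aff(K)$ of maps $x\mapsto ax+b$, $a\neq0$, of a field $K$.

\medskip
\noindent\textbf{Deterministic background.}
By a theorem of Rosenblatt \cite{Ro}, a finitely generated solvable group is either virtually nilpotent or contains a free semigroup on two generators. Breuillard \cite{Br} obtained such semigroups from ping--pong on the affine line. Criteria for two given affine maps to generate a free semigroup appear in \cite{CHK,KT} and, most recently, in \cite{Hi}. These ping--pong criteria need an absolute value for which both maps contract or both expand. Independent centered walks over a global field fail this condition with probability bounded away from zero, so ping--pong alone cannot describe them.

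\medskip
\noindent\textbf{Random freeness.}
Two independent random walks on a non-virtually solvable linear group eventually generate a free group \cite{Ao}. For Zariski-connected solvable subgroups of $\mathrm{GL}_n(\C)$, Mallahi-Karai \cite{Ma} announced that independent walks generate a free semigroup with probability tending to one, under assumptions on the measure that the announcement does not specify.

\medskip
\noindent\textbf{The correlated model.}
The closest earlier work is that of Aoun and Mallahi-Karai \cite{AM}. They take a finitely supported measure on $\Aff(K)^2$ carried by pairs with a common linear part. They prove that the components of the walk eventually generate a free semigroup if the walk of linear parts, their \textit{abelian shadow}, is transient. If it is recurrent, the non-free times form an infinite set of density zero. They leave other measures, and product measures in particular, for future work.

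\medskip
\noindent\textbf{Results and structure of the paper.}
For $\gamma:x\mapsto ax+b$ put $a(\gamma)=a$ and $b(\gamma)=b$. Let $\eta$ be a probability measure on $\Aff(K)^2$ with countable support. Let $G$ be the group generated by $\supp\eta$, and let $G_1,G_2$ be its two projections. With $X_1,X_2,\dots$ independent of law $\eta$, write
\[
L_n=X_n\cdots X_1=(L_{n,1},L_{n,2}),\qquad a_{n,i}=a(L_{n,i}),\qquad S_n=\langle L_{n,1},L_{n,2}\rangle_+ .
\]
The semigroup $S_n$ is \textit{free} if distinct non-empty words in its two generators give distinct maps.

If $a_1\ne1$, every non-commuting pair of affine maps with linear parts $(a_1,a_2)$ is conjugate to $(x\mapsto a_1x,\ x\mapsto a_2x+1)$. The same holds with the roles exchanged if $a_2\neq1$. We call $(a_1,a_2)$ a \textit{free pair} if these maps generate a free semigroup, and we declare $(1,1)$ not free.

\begin{theorem}[The abelian shadow of an arbitrary walk]\label{thm.shadow}
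Let $K$ be any field and let $\eta$ be a probability measure on $\Aff(K)^2$ with countable support. Assume that:
\begin{enumerate}
\item for $i=1,2$, the group $a(G_i)$ does not consist of roots of unity;
\item $G$ contains a pair $(g_1,g_2)$ with $g_1g_2\neq g_2g_1$.
\end{enumerate}
Let $F_n$ be the event that $(a_{n,1},a_{n,2})$ is a free pair and that $a_{n,i}\neq1$ for each $i$ such that $G_i$ is abelian. Then $F_n$ holds whenever $S_n$ is free, and there are $c,C>0$ such that
\[
\p(F_n\text{ holds and }S_n\text{ is not free})\le C\exp\bigl(-c\,n^{1/3}/\log n\bigr)\qquad(n\ge2).
\]
In particular, almost surely, for all large $n$, $S_n$ is free if and only if $F_n$ holds.
\end{theorem}

\begin{remark}
If (2) fails, $S_n$ is never free. If (1) fails, say for $i=1$, then $L_{n,1}$ has finite order or is a translation. The words in $x+1$ and $ax$ are the maps $a^kx+\sum_{j\le k}n_ja^j$ with $n_j\ge0$. So in that case $S_n$ is free exactly when $K$ has characteristic zero, $L_{n,1}$ is a non-trivial translation and $a_{n,2}$ is transcendental.
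\end{remark}

The next statement contains the main theorem of \cite{AM}, and it has no moment assumption. For $E\subset K$, let $k(E)$ be the subfield generated by $E$.

\begin{corollary}[The correlated model without finite support]\label{cor.correlated}
Let $\eta$ be carried by countably many pairs with a common linear part. Assume that this linear part is not almost surely a root of unity and that $\eta$ is not carried by the diagonal. Put $A=a(G_1)$. Then $\p(S_n\text{ is not free})=O(n^{-1/2})$, and almost surely the non-free times have density zero. Moreover:
\begin{enumerate}
\item[i.] if $(a_{n,1})$ is transient and $k(A)$ is a finitely generated field, then $S_n$ is eventually free almost surely;
\item[ii.] if $(a_{n,1})$ is recurrent, then almost surely $S_n$ is non-free infinitely often.
\end{enumerate}
\end{corollary}

The condition on $k(A)$ is automatic for finite support, and it cannot be dropped (Remark~\ref{rem.fg}).

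We turn to independent walks. In the next two theorems $\eta=\nu\otimes\nu$, where $\nu$ is a finitely supported probability measure on $\Aff(K)$ whose support generates a non-abelian group. Its linear parts generate a group $A\le K^\times$, and we assume that $A$ has rank $r\geq1$. We call $\nu$ \textit{centered} if its image in $A/\Tor(A)\simeq\Z^r$ has mean zero. Put $p_n=\p(S_n\text{ is free})$.

\begin{theorem}[Probability of freeness for independent walks]\label{thm.prob}
If $\nu$ is not centered, then $S_n$ is eventually free almost surely. If $\nu$ is centered, then $\liminf p_n\ge1/2$, and:
\begin{enumerate}
\item[i.] if $r=1$, then $p_n\to1/2$;
\item[ii.] if $r\ge2$ and $k(A)$ is not a global field, then $p_n=1-O(n^{-1/2})$, and almost surely the non-free times have density zero;
\item[iii.] if $k(A)$ is a global field of positive characteristic, then $\limsup p_n<1$.
\end{enumerate}
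\end{theorem}

\begin{theorem}[Eventual freeness for independent walks]\label{thm.eventual}
Let $\nu$ be centered, and consider the following condition:
\begin{enumerate}
\item[$(*)$] every subgroup of $A$ of rank at least $r-1$ contains two elements that are algebraically independent over the prime field.
\end{enumerate}
If $(*)$ holds, then $S_n$ is eventually free almost surely. If $(*)$ fails and $K$ has positive characteristic, or if $r\le2$, then almost surely $S_n$ is non-free infinitely often.
\end{theorem}

These theorems settle both questions in positive characteristic. The answer differs from that of the correlated model, where rank at least three always gives eventual freeness. Over a global function field, independent centered walks are never eventually free. Limits other than $1/2$ and $1$ occur: in Example~\ref{ex.baumslag}, $p_n\to5/6$.

Two points remain open for centered walks in characteristic zero. First, we do not decide eventual freeness when $r\ge3$ and $(*)$ fails. Second, we do not decide whether $p_n\to1$ when $r\geq 2$ and $k(A)$ is a number field. Proposition~\ref{prop.erdos} shows that, already for $A=\langle2,3\rangle$, a positive answer to the latter would imply a weak form of a conjecture of Erd\H{o}s.

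\medskip
\noindent\textit{Scheme of the proof.} There are three ingredients.

\medskip
\noindent\textbf{Probabilistic part: anti-concentration.}
Without a common linear part, commuting pairs no longer form a subgroup, so the reduction of \cite{AM} to an affine recursion is not available. In Section~\ref{sec.shadow} we condition on the linear parts instead. Commutation becomes a linear equation in independent random bits, and many of its coefficients have distinct subset sums. No local contraction theorem is needed.

\medskip
\noindent\textbf{Dynamical part: a table chosen by the ratio.}
The idea of playing ping--pong at a place that depends on time comes from \cite{AM}. In Section~\ref{sec.indep} we use a specialization for which $a_{n,1}$ and $a_{n,2}$ have the same absolute value. Zhang's theorem keeps this specialization uniformly non-trivial. Payne \cite{Pa} used Zhang's theorem in a similar way for adelic amoebas.

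\medskip
\noindent\textbf{Arithmetic part: relations from Frobenius.}
In the appendix we show that, over a global function field, a whole open cone of pairs is non-free. The use of Frobenius to produce sparse linear relations goes back to Ledrappier \cite{Le}. The difficulty here is to place the monomials along a monotone lattice path, so that the linear relation becomes an identity between positive words.

\section{Arithmetic and probabilistic preliminaries}

The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. We may replace $K$ by the subfield generated by the coefficients of $\supp\eta$, so we assume that $K$ is countable.

\subsection{Random walks on abelian groups}
We use the following classical facts; see \cite{Pe,Sp}.

\begin{enumerate}
\item[(R1)] If $(s_n)$ is a random walk on $\R$ with non-constant steps, then $\sup_x\p(|s_n-x|\le2)\le Cn^{-1/2}$. This is the Kolmogorov--Rogozin inequality, and it needs no moments.
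\item[(R2)] Let $(W_n)$ be a centered walk on $\Z^r$ whose step law has finite support generating $\Z^r$. No non-zero linear form is constant on this support. So $W_n/\sqrt n$ converges in law to a non-degenerate Gaussian, and the differences of the steps generate a subgroup $\Lambda$ of finite index $d$. By the local limit theorem,
\[
\sup_x\p(W_n=x)\le Cn^{-r/2},
\]
and $\p(W_n=x)\ge cn^{-r/2}$ for large $n\in d\Z$ and $x\in\Lambda$ with $\|x\|\le\sqrt n$. Centered finitely supported walks on $\Z$ and $\Z^2$ are recurrent.
\item[(R3)] If $\p(E_n)=O(n^{-1/2})$, then almost surely $\{n:E_n\text{ holds}\}$ has density zero. Indeed $\sum_n\mathbf 1_{E_n}/n$ has finite mean, and Kronecker's lemma applies.
\end{enumerate}

\subsection{Absolute values}
Absolute values are real-valued and satisfy the triangle inequality. Every positive power of a non-archimedean absolute value is again an absolute value. Every absolute value on a subfield of $K$ extends to $K$. In the archimedean case this holds because embeddings into $\C$ extend to the countable field $K$.

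\begin{lemma}\label{lem.places}
Let $F$ be a finitely generated field.
\begin{enumerate}
\item[(i)] Only finitely many $x\in F^\times$ satisfy $\bigl|\log|x|\bigr|<2$ for every absolute value on $F$. In particular, if $x$ is not a root of unity, then $|x|\ne1$ for some absolute value.
\item[(ii)] If $A\le F^\times$ is finitely generated, the homomorphisms $\log|\cdot|$ span $\Hom(A,\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0$ be the algebraic closure of the prime field in $F$. It is a finite field or a number field. If $x\notin F_0$, complete $x$ to a transcendence basis and extend the $x$-adic valuation to $F$. This gives a discrete valuation that is trivial on $F_0$ and non-zero at $x$.

An element as in (i) has absolute value $1$ for all non-archimedean absolute values, so it lies in $F_0$. If $F_0$ is a number field, the element is an algebraic integer with all conjugates bounded by $e^2$. There are finitely many of these.

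For (ii), put $A_0=A\cap F_0^\times$. The discrete valuations above give integer-valued homomorphisms on $A$ with common kernel $A_0$, so they span $\Hom(A/A_0,\R)$. The places of $F_0$ span $\Hom(A_0,\R)$, by Dirichlet's $S$-unit theorem or because $A_0$ is finite. These places extend to $F$, which proves (ii).
\end{proof}

\subsection{Free and non-free pairs}
Let $A\le K^\times$. A \textit{logarithmic character} of $A$ is a homomorphism $\chi=\log|\theta(\cdot)|$, where $\theta$ is a ring homomorphism from the subring generated by $A$ to a field with an absolute value. The next lemma is standard; compare \cite[Lemma 2.1]{Br}.

\begin{lemma}[Ping--pong]\label{lem.pingpong}
If $\chi$ is a logarithmic character and $\chi(a_1),\chi(a_2)$ are both $\ge2$ or both $\le-2$, then $(a_1,a_2)$ is free.
\end{lemma}

\begin{proof}
Inverting both generators preserves freeness, so assume that both values are $\le-2$. A relation between $a_1x$ and $a_2x+1$ persists after applying $\theta$. The specialized maps are injective. They send $U=\{|x|\le2\}$ into the balls of radius $2e^{-2}<1/2$ around $0$ and $1$, which are disjoint subsets of $U$. So they generate a free semigroup.
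\end{proof}

A \textit{chain} is a finite subset of $\Z^2$ that can be listed so that both coordinates increase strictly.

\begin{lemma}[Two sources of relations]\label{lem.chain}
The pair $(a_1,a_2)$ is not free in each of the following cases:
\begin{enumerate}
\item[(i)] $a_1^ia_2^j$ is a root of unity for some $i,j\ge1$;
\item[(ii)] $a_1\ne1$, and the sum $\sum_{(i,j)\in I}a_1^ia_2^j$ takes the same value on two distinct subsets $I$ of a chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $a_1^ia_2^j=1$. If $f,g$ have linear parts $a_1,a_2$, then $f^ig^j$ and $g^jf^i$ are translations. Hence $f^ig^{2j}f^i=g^jf^{2i}g^j$.

(ii) Let $f(x)=a_1x$ and $g(x)=a_2x+1$. The maps $fg$ and $gf$ have the same linear part, and $b(fg)-b(gf)=a_1-1$. List the chain as $(i_k,j_k)_{1\le k\le N}$ and translate it so that $(i_1,j_1)=(0,0)$. For a subset $I$, put
\[
w_I=s_1u_1s_2\cdots u_{N-1}s_N,\qquad u_k=f^{\,i_{k+1}-i_k-1}g^{\,j_{k+1}-j_k-1},
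\]
where $s_k=fg$ if $(i_k,j_k)\in I$ and $s_k=gf$ otherwise. The words $w_I$ are distinct and have the same linear part. The prefix before $s_k$ has linear part $a_1^{i_k}a_2^{j_k}$, so
\[
b(w_I)=b(w_\emptyset)+(a_1-1)\sum_{(i,j)\in I}a_1^ia_2^j .
\]
Two subsets with the same sum therefore give the same map.
\end{proof}

\section{Proof of Theorem \ref{thm.shadow}}\label{sec.shadow}

For $g\in\Aff(K)^2$ we regard $a(g)$ and $b(g)$ as elements of the ring $K^2$. Then $b(gh)=b(g)+a(g)b(h)$.

\subsection{Anti-concentration of the translation part}
A finite family in $K$ is \textit{dissociated} if distinct subfamilies have distinct sums. The following counting argument is standard; compare \cite{LY}.

\begin{lemma}\label{lem.diss}
Let $(y_k)_{k\le M}$ be dissociated, and suppose that $y_k=\lambda u_k+\lambda'u'_k$ for all $k$. Then $(u_k)$ or $(u_k')$ has a dissociated subfamily of size at least $M/(2\log_2(2M+1))$.
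\end{lemma}

\begin{proof}
Choose maximal dissociated subfamilies of $(u_k)$ and $(u'_k)$, of sizes $m$ and $m'$. By maximality, each $u_k$ is a combination of the first subfamily with coefficients in $\{0,\pm1\}$. So the subset sums of $(u_k)$ take at most $(2M+1)^m$ values, and likewise for $(u'_k)$. Hence $2^M\le(2M+1)^{m+m'}$.
\end{proof}

Call $(\delta,\delta')\in K^2\times K^2$ a \textit{switch} if, for some $m\ge1$, there are elements $z_{\omega,\omega'}\in\supp\eta^{*m}$, indexed by $\omega,\omega'\in\{0,1\}$, that have the same linear part and satisfy
\[
b(z_{\omega,\omega'})=b(z_{0,0})+\omega\delta+\omega'\delta'.
\]
These four elements need not be distinct.

\begin{proposition}[Anti-concentration]\label{prop.anti}
Assume condition (1) of Theorem~\ref{thm.shadow}. Let $(\delta,\delta')$ be a switch, $i\in\{1,2\}$ and $E\subset a(G)$. For each $u\in E$, let $\varphi_u$ be a linear form on $K^2$ such that the function $x\mapsto x_i$ on $a(G)$ is a $K$-linear combination of $x\mapsto\varphi_u(x\delta)$ and $x\mapsto\varphi_u(x\delta')$. Then
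\[
\p\bigl(a(L_n)\in E,\ \varphi_{a(L_n)}(b(L_n))=0\bigr)\le C\exp\bigl(-c\,n^{1/3}/\log n\bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Put $N=\lfloor n/m\rfloor$. Since only the law of $L_n$ matters, we write $L_n=Y_1\cdots Y_NZ$ with independent factors, where the $Y_k$ have law $\eta^{*m}$ and $Z$ has law $\eta^{*(n-mN)}$.

For a small $\rho>0$, we can sample each $Y_k$ as follows. With probability $\rho$ the index $k$ is \textit{marked}, and $Y_k=z_{\omega_k,\omega'_k}$ with independent fair bits $\omega_k,\omega_k'$. Otherwise $Y_k$ is drawn from a complementary law. Let $\mathcal F$ be generated by the marks, the unmarked $Y_k$, and $Z$. The elements $x_k=a(Y_1\cdots Y_{k-1})$ and $a(L_n)$ are $\mathcal F$-measurable, and the bits are independent of $\mathcal F$.

\smallskip
\noindent\textit{Many marked indices have separated sizes.}
By (1) and Lemma~\ref{lem.places}, there is an absolute value on $K$ for which the steps of the real random walk $s_k=\log|(x_k)_i|$ are not almost surely zero. Put $M=\lfloor c_1n^{1/3}\rfloor$ and $T=\lceil C_1M^2\rceil$.

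Inspect the indices $T,2T,3T,\dots\le N$ in turn. Keep $k$ if it is marked and $s_k$ is at distance at least $1$ from $s_{k'}$ for every $k'$ kept earlier. Stop once $M$ indices are kept.

Given the factors and marks up to the previous inspection, $s_k$ is a constant plus a sum of $T-1$ fresh steps. The mark of $k$ is independent of these steps. If the steps are non-constant, (R1) shows that the distance condition fails with probability at most $CM/\sqrt{T-1}$, which is at most $1/2$ for large $C_1$. If the steps are a non-zero constant, the distance condition always holds for large $n$.

So each inspection succeeds with conditional probability at least $\rho/2$. For small $c_1$ we have $\lfloor N/T\rfloor\ge4M/\rho$. By Chernoff's bound, $M$ indices are kept outside an $\mathcal F$-measurable event of probability at most $e^{-cM}$.

\smallskip
\noindent\textit{Conditioning on $\mathcal F$.}
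Suppose that $M$ indices are kept and that $u=a(L_n)\in E$. The numbers $(x_k)_i$ with $k$ kept are dissociated. Indeed, their absolute values differ by factors of at least $e$, so the largest term of a signed sum outweighs all the others. By Lemma~\ref{lem.diss}, one of the families $(\varphi_u(x_k\delta))$ and $(\varphi_u(x_k\delta'))$, with $k$ kept, has a dissociated subfamily of size $M'\ge M/(2\log_2(2M+1))$. Now
\[
\varphi_u(b(L_n))=\beta+\sum_{k\text{ marked}}\bigl(\omega_k\,\varphi_u(x_k\delta)+\omega'_k\,\varphi_u(x_k\delta')\bigr),
\]
where $\beta$ is $\mathcal F$-measurable. Fix all the bits outside that subfamily. At most one choice of the remaining $M'$ bits makes the right side vanish. The probability in the statement is therefore at most $e^{-cM}+2^{-M/(2\log_2(2M+1))}$.
\end{proof}

\subsection{Proofs of the theorem and of its corollary}

\begin{proof}[Proof of Theorem~\ref{thm.shadow}]
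An abelian subgroup of $\Aff(K)$ that contains an element with linear part $\neq1$ fixes a point. So if $G_i$ is abelian and $a_{n,i}=1$, then $L_{n,i}$ is the identity. It follows that $F_n$ holds whenever $S_n$ is free.

On $F_n$, the semigroup $S_n$ is free unless its generators commute. The components of $g\in G$ commute if and only if $\varphi_{a(g)}(b(g))=0$, where
\[
\varphi_u(y)=(1-u_2)y_1-(1-u_1)y_2 .
\]

Let $\Delta$ be the set of differences $b(z)-b(z')$, where $z,z'$ have the same linear part and lie in $\supp\eta^{*m}$ for a common $m\geq1$. For $\delta\in\Delta$, the pair $(\delta,0)$ is a switch. The set $\Delta$ contains $b(gh)-b(hg)$ for all $g,h\in\supp\eta$. It is stable under multiplication by $a(g)$ for $g\in\supp\eta$. Hence its $K$-linear span $V$ is invariant under $a(G)$.

First consider the part of $F_n$ on which $a_{n,i}=1$ for some $i$. There $G_i$ is non-abelian and the other linear part is not $1$, so commutation means $b(L_{n,i})=0$. Since $G_i$ is non-abelian, some $\delta\in\Delta$ has $\delta_i\ne0$. Proposition~\ref{prop.anti}, applied to $(\delta,0)$ and the form $y\mapsto y_i$, gives the required bound.

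It remains to bound the probability of commutation when $a(L_n)$ lies in
\[
E=\{u\in a(G):u_1\ne1,\ u_2\ne1\}.
\]

\smallskip
\noindent\textit{Case A: $\dim V=2$.}
Take a non-zero $\delta=b(z)-b(z')\in\Delta$. Since $a(z)\Delta$ spans $K^2$, there is $\delta''=b(w)-b(w')\in\Delta$ such that $\delta'=a(z)\delta''$ is linearly independent of $\delta$. The products $z'w',zw',z'w,zw$ show that $(\delta,\delta')$ is a switch. For $u\in E$, the linear forms $x\mapsto\varphi_u(x\delta)$ and $x\mapsto\varphi_u(x\delta')$ on $K^2$ are independent. So Proposition~\ref{prop.anti} applies.

\smallskip
\noindent\textit{Case B: $V=K\delta$, where $\delta\in\Delta$ has exactly one non-zero coordinate $\delta_i$.}
For $u\in E$, the function $\varphi_u(x\delta)$ is a non-zero multiple of $x_i$. The proposition applies to $(\delta,0)$.

\smallskip
\noindent\textit{Case C: $V=K\delta$, where $\delta\in\Delta$ and $\delta_1\delta_2\ne0$.}
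The invariance of $V$ forces $x_1=x_2$ on $a(G)$. Hence $\varphi_u(x\delta)=(1-u_1)(\delta_1-\delta_2)x_1$. If $\delta_1\ne\delta_2$, the proposition applies to $(\delta,0)$.

If $\delta_1=\delta_2$, consider, as in \cite{AM}, the action of $G$ on $K$ given by
\[
g\cdot x=a(g_1)x+b(g_2)-b(g_1).
\]
The generators act by commuting maps, because $b(gh)-b(hg)\in V$ has equal coordinates. So the action has a fixed point $x_0$. For $g\in G$ with $a(g)=u$, this gives $\varphi_u(b(g))=-(1-u_1)^2x_0$. Condition (2) forces $x_0\ne0$, so commutation never occurs when $u\in E$.

\smallskip
\noindent\textit{Case D: $V=0$.}
Then $G$ is abelian and each $G_i$ fixes a point $\xi_i$. For $g\in G$ with $a(g)=u$ we get $\varphi_u(b(g))=(1-u_1)(1-u_2)(\xi_1-\xi_2)$. Condition (2) forces $\xi_1\ne\xi_2$, and again commutation never occurs when $u\in E$.

\smallskip
This proves the estimate. The last assertion follows from the Borel--Cantelli lemma.
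\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.correlated}]
Take $g\in G$ off the diagonal and $h\in G$ with linear part $\ne1$. One of $g,h,gh$ is off the diagonal and has linear part $\neq1$, so its components do not commute. Thus Theorem~\ref{thm.shadow} applies. By Lemma~\ref{lem.pingpong}, $F_n$ holds as soon as $\bigl|\log|a_{n,1}|\bigr|\ge2$ for some absolute value.

Fix an absolute value that is non-trivial on $A$. This inequality then fails with probability $O(n^{-1/2})$, by (R1), or trivially if the steps of $\log|a_{n,1}|$ are constant. Together with (R3), this gives the first two assertions.

If $k(A)$ is finitely generated, Lemma~\ref{lem.places}(i) shows that $F_n$ holds whenever $a_{n,1}$ lies outside a fixed finite set. A transient walk eventually leaves that set, which proves i. For ii, note that $S_n$ is commutative whenever $a_{n,1}=1$.
\end{proof}

\begin{remark}\label{rem.fg}
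Let the common linear part be $2^{\pm1}\xi\in\overline\Q$, where the sign is fair and independent of $\xi$. To sample $\xi$, choose $j\ge1$ with probability $2^{-j}$ and then choose a uniform $4^j$-th root of unity. Given the values of $j$, a product of copies of $\xi$ is uniform on the largest of the groups chosen. Hence
\[
\sum_n\p(a_{n,1}=1)\le\sum_j4^{-j}\sum_n(1-2^{-j})^n<\infty,
\]
and the walk is transient. However, $a_{n,1}$ is a root of unity infinitely often, and at those times $S_n$ is not free.
\end{remark}

\section{Proofs of Theorems \ref{thm.prob} and \ref{thm.eventual}}\label{sec.indep}

Now $\eta=\nu\otimes\nu$. Conditions (1) and (2) hold, and $G_1,G_2$ are non-abelian. By Theorem~\ref{thm.shadow}, it suffices to prove every assertion for the freeness of the pair $(a_{n,1},a_{n,2})$.

Write $A=\Tor(A)\times\langle t_1,\dots,t_r\rangle$, and let $W_{n,i}\in\Z^r$ be the image of $a_{n,i}$. For $\chi\in\Hom(A,\R)$ put $\|\chi\|=\max_j|\chi(t_j)|$.

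\subsection{A ping--pong table for each ratio}
We use the following theorem of Zhang \cite{Zh}; see also \cite[Theorem 4.2.2]{BG}. \textit{Let $X\subset\mathbb G_m^r$ be a closed irreducible curve over $\overline\Q$ that is not a translate of a subtorus by a torsion point. Then there is $\varepsilon>0$ such that only finitely many points of $X(\overline\Q)$ have all coordinates of absolute logarithmic Weil height less than $\varepsilon$.}

\begin{lemma}\label{lem.table}
Suppose that $r\ge2$ and that $k(A)$ is not a global field. There is $\varepsilon>0$ such that, for every $w\in A$, some logarithmic character $\chi_w$ of $A$ satisfies $\chi_w(w)=0$ and $\|\chi_w\|\ge\varepsilon$.
\end{lemma}

\begin{proof}
Suppose first that some $z\in A$ is transcendental over $k(w)$. Extend to $K$ the $z$-adic absolute value of $k(w)(z)$, which is trivial on $k(w)$. A suitable power of it gives $\|\chi_w\|=1$.

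Otherwise, since $k(A)$ is not global, it has characteristic zero and transcendence degree one, and $w$ is transcendental. The $\overline\Q$-algebra generated by $A$ in $\overline K$ is then the coordinate ring of an irreducible curve $X\subset\mathbb G_m^r$ with coordinates $t_1,\dots,t_r$. These coordinates are multiplicatively independent and $r\ge2$, so $X$ is not a torsion translate of a subtorus. Let $\varepsilon\le1$ be given by Zhang's theorem. It does not depend on $w$.

The non-constant function $w$ on $X$ takes all but finitely many values in $\overline\Q$. So there is $P\in X(\overline\Q)$ such that $w(P)$ is a root of unity and some $t_j(P)$ has height at least $\varepsilon$.

If $t_j(P)$ is an algebraic integer, its height is the average of $\log^+|\cdot|$ over its complex conjugates. Then $\log|t_j(P)|\ge\varepsilon$ for some archimedean absolute value on $\overline\Q$. If it is not an algebraic integer, the same inequality holds for a power of a non-archimedean absolute value. In both cases we take $\chi_w(x)=\log|x(P)|$.
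\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm.prob}]
If $\nu$ is not centered, Lemma~\ref{lem.places}(ii) gives an absolute value for which $\log|a_{n,i}|$ has non-zero drift. The drift is the same for $i=1,2$. The law of large numbers and Lemma~\ref{lem.pingpong} give eventual freeness.

Let $\nu$ be centered, and fix an absolute value that is non-trivial on $A$. By the central limit theorem, the numbers $\log|a_{n,1}|$ and $\log|a_{n,2}|$ are both $\ge2$ or both $\le-2$ with probability tending to $1/2$. Hence $\liminf p_n\ge1/2$.

\smallskip
\noindent\textit{Case i.} With probability tending to $1/2$, the integers $W_{n,1}$ and $W_{n,2}$ have opposite signs. The pair is then not free, by Lemma~\ref{lem.chain}(i).

\smallskip
\noindent\textit{Case ii.} Condition on the ratios $w_k=a(X_{k,1})/a(X_{k,2})$ for $k\le n$. They determine $w=a_{n,1}/a_{n,2}$, hence also $\chi=\chi_w$, and we have $\chi(a_{n,1})=\chi(a_{n,2})$.

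Outside an event of exponentially small probability, at least $cn$ of the $w_k$ equal $1$. Under the conditioning the steps remain independent. When $w_k=1$, the law of $a(X_{k,1})$ is proportional to the square of $a_*\nu$, so it has the same support as $a_*\nu$. No non-zero element of $\Hom(A,\R)$ is constant on this support. By compactness, $\chi(a(X_{k,1}))$ then has variance at least $c\|\chi\|^2$ and absolute value at most $C\|\chi\|$, with constants independent of $\chi$.

The Berry--Esseen theorem, applied to the sum over these $k$, bounds the conditional probability of $|\chi(a_{n,1})|<2$ by
\[
C(1+\|\chi\|^{-1})n^{-1/2}\le C(1+\varepsilon^{-1})n^{-1/2}.
\]
Lemma~\ref{lem.pingpong} and (R3) complete this case.

\smallskip
\noindent\textit{Case iii.} Theorem~\ref{thm.frobenius} gives a non-empty open cone $\mathcal U\subset\R^r\times\R^r$ of non-free pairs. By the central limit theorem, $\liminf\p((W_{n,1},W_{n,2})\in\mathcal U)>0$.
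\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.eventual}]
\textit{Case 1: $(*)$ holds.}
An algebraically independent pair is free: apply Lemma~\ref{lem.pingpong} to the absolute value $e^{2\deg}$ given by the total degree. We show that the probability that $a_{n,1},a_{n,2}$ are algebraically dependent is summable.

Let $A_0$ be the group of elements of $A$ that are algebraic over the prime field. The quotient $A/A_0$ is torsion-free, so we identify it with $\Z^s$. For $x\in A\setminus A_0$, the elements of $A$ that are algebraic over $k(x)$ form a subgroup, which has rank at most $r-2$ by $(*)$. Its image in $\Z^s$ is a non-zero lattice of rank at most $s-2$. In particular $s\ge3$. Let $\mathcal B$ be the family of these lattices. Two distinct members of $\mathcal B$ meet only in $0$.

Let $V_{n,i}\in\Z^s$ be the image of $a_{n,i}$, and put $R=\sqrt n\log n$. By (R2) and Hoeffding's inequality, we have $0<\|V_{n,i}\|\le R$ with probability $1-O(n^{-3/2})$. If this holds for both $i$, algebraic dependence means that $V_{n,1}$ and $V_{n,2}$ lie in the same $B\in\mathcal B$. So it suffices to bound $\sum_Bq_B^2$, where
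\[
q_B=\p(V_{n,1}\in B,\ 0<\|V_{n,1}\|\le R),\qquad \sum_Bq_B\le1 .
\]

Let $\ell_B\ge1$ be the length of a shortest non-zero vector of $B$. If $\ell_B>R$, then $q_B=0$. Otherwise $B$ has at most $(3R/\ell_B)^{s-2}$ points in the ball of radius $R$, and (R2) gives
\[
q_B\le \frac{C(\log n)^s}{n\,\ell_B}.
\]
At most $C\sqrt n$ members of $\mathcal B$ have $\ell_B<n^{1/(2s)}$. Treating these separately from the others, we obtain
\[
\sum_Bq_B^2\le C(\log n)^{2s}n^{-3/2}+C(\log n)^sn^{-1-1/(2s)},
\]
which is summable.

\smallskip
\noindent\textit{Case 2: $r\le2$.}
The centered walk $W_{n,1}+W_{n,2}$ vanishes infinitely often, and Lemma~\ref{lem.chain}(i) applies at those times.

\smallskip
\noindent\textit{Case 3: $r\geq3$, the characteristic is positive and $(*)$ fails.}
Some subgroup of rank $r-1$ generates a field of transcendence degree one. Adjoining its roots in $A$ does not change the transcendence degree. So we may assume that this subgroup is the kernel $B$ of a surjection $\psi:A\to\Z$. Theorem~\ref{thm.frobenius} gives a non-empty open cone $\mathcal U$ of non-free pairs in the space $(B\otimes\R)^2$, which has dimension $2(r-1)$. Let $E_n$ be the event $(W_{n,1},W_{n,2})\in\mathcal U$.

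With $\Lambda,d$ as in (R2) and $n$ large, $\mathcal U$ contains at least $cn^{r-1}$ points of $\Lambda^2$ of norm at most $\sqrt n$. Hence $\p(E_n)\ge c/n$ for large $n\in d\Z$. On $E_n$, the two independent walks $\psi(a_{n,i})$ both vanish. By (R2),
\[
\p(E_n)\le\frac Cn,\qquad \p(E_m\cap E_n)\le\frac{C}{m(n-m)}\quad(m<n).
\]
The Kochen--Stone inequality \cite{KS} now gives
\[
\p(E_n\text{ i.o.})\ge\limsup_{N\to\infty}\frac{\bigl(\sum_{n\le N}\p(E_n)\bigr)^2}{\sum_{m,n\le N}\p(E_m\cap E_n)}>0 .
\]
This event is invariant under finite permutations of the steps. By the Hewitt--Savage law, it has probability one.
\end{proof}

\subsection{The remaining case of number fields}
Erd\H{o}s \cite{Er} conjectured that only finitely many powers of $2$ are sums of distinct powers of $3$; see \cite{Yu} for recent work. This is the case $H=1$ of the conclusion below. We know of no proof of that conclusion for any $H$.

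\begin{proposition}\label{prop.erdos}
Let $K=\Q$ and $A=\langle2,3\rangle$, and let $\nu$ be centered. If $\limsup p_n=1$, then for some $H\ge1$ only finitely many powers of $2^H$ are sums of distinct powers of $3^H$.
\end{proposition}

\begin{proof}
Identify $2^i3^j$ with $(i,j)$, and put $\kappa=\log2/\log3$. Consider the bases of $\R^2$ whose open positive cone contains $(0,1)$ and $(1,-\kappa)$. They form a non-empty open cone in $\R^2\times\R^2$. By the central limit theorem and the assumption on $p_n$, one of these bases comes from a free pair $(a_1,a_2)$. Let $H$ be the index of $\langle a_1,a_2\rangle$ in $A$.

Suppose that $2^{Hm}=3^{Hk_1}+\dots+3^{Hk_N}$ with $k_1<\dots<k_N$. Then $k_N=\kappa m+O(1)$. The points $(0,Hk_1),\dots,(0,Hk_N),(Hm,0)$ lie in $\langle a_1,a_2\rangle$. If $m$ is large, their successive differences lie in the open positive cone of the basis. So in this basis they form a chain, which contradicts Lemma~\ref{lem.chain}(ii).
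\end{proof}

\appendix
\section{Frobenius relations over global function fields}

\begin{theorem}[An open cone of non-free pairs]\label{thm.frobenius}
Let $F$ be a global field of characteristic $p>0$, and let $A\le F^\times$ be finitely generated of rank $r\ge1$. There is a non-empty open set $\mathcal U\subset\R^r\times\R^r$, invariant under positive dilations, with the following property. If the image of $(a_1,a_2)\in A^2$ in $(A/\Tor(A))^2\simeq\Z^r\times\Z^r$ lies in $\mathcal U$, then $(a_1,a_2)$ is not free.
\end{theorem}

We construct a long chain whose exponent vectors have small digits in base $q$, where $q$ is a power of $p$. The corresponding monomials span a small $\F_p$-vector space, so two subsets of the chain have the same sum. All norms are Euclidean. The image of $x\in A$ in $\Z^r$ is called its \textit{exponent}.

\subsection*{Step 1. Small digits give a small span}
For $R\ge1$, let $V(R)$ be the $\F_p$-span of the elements of $A$ whose exponent has norm at most $R$. There is an effective divisor $\mathfrak d$ such that $V(R)$ lies in the Riemann--Roch space of $\lceil R\rceil\mathfrak d$ for all $R\geq1$. Hence there is $C_0\ge1$ with
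\[
\dim_{\F_p}V(R)\le C_0R\qquad(R\ge1).
\]

\begin{lemma}\label{lem.digits}
Let $q$ be a power of $p$, let $k_0\ge0$ and $\ell\geq1$ be integers, and let $R,R_*\ge1$. Consider the elements of $A$ whose exponent has the form
\[
d_*+q^{k_0}\sum_{h=0}^{\ell-1}q^hd_h,\qquad d_*,d_h\in\Z^r,\quad\|d_*\|\le R_*,\quad\|d_h\|\le R .
\]
They span an $\F_p$-vector space of dimension at most $C_0R_*(C_0R)^\ell$.
\end{lemma}

\begin{proof}
Each such element is a product $x_*\prod_hx_h^{q^{k_0+h}}$ with $x_*\in V(R_*)$ and $x_h\in V(R)$. Since Frobenius is $\F_p$-linear, this expression is $\F_p$-multilinear in $(x_*,x_0,\dots,x_{\ell-1})$.
\end{proof}

\subsection*{Step 2. Choice of the cone}
Put $\varepsilon=1/(20C_0)$. Fix a unit vector $e_0\in\R^r$ with rationally independent coordinates. By Kronecker's theorem, there is $T\ge1$ such that $\{se_0:0\le s\le T\}$ is $\varepsilon/2$-dense in $\R^r/\Z^r$. So if $\|e-e_0\|<\varepsilon/(2T)$, then
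\begin{equation}\label{eq.dense}
\text{for every }z\in\R^r\text{ there is }s\in[0,T]\text{ with }\operatorname{dist}(z+se,\Z^r)\le\varepsilon .
\end{equation}
Writing $\hat\alpha=\alpha/\|\alpha\|$, define
\[
\mathcal U=\Bigl\{(\alpha_1,\alpha_2):\ \alpha_1,\alpha_2\ne0,\ \ \|\hat\alpha_2-e_0\|<\frac{\varepsilon}{2T},\ \ \|\hat\alpha_1+\hat\alpha_2\|<\frac{\varepsilon}{6T}\Bigr\}.
\]
This is an open cone, and it contains $(-e_0,e_0)$. Fix a power $q\ge4T/\varepsilon$ of $p$, and put $J=\lfloor q/4\rfloor\ge q/5$.

Let $a_1,a_2\in A$ have exponents $(\alpha_1,\alpha_2)\in\mathcal U$, and put $\gamma=\|\hat\alpha_1+\hat\alpha_2\|$. If $\gamma=0$, then Lemma~\ref{lem.chain}(i) applies. We therefore assume that $\gamma>0$, so that $\alpha_1,\alpha_2$ are linearly independent. Set
\[
e=\hat\alpha_2,\qquad\sigma=(\hat\alpha_1+\hat\alpha_2)/\gamma,\qquad\beta=\|\alpha_1\|+\|\alpha_2\|,
\]
and choose $k_0$ with $q^{k_0}\ge\beta$.

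\subsection*{Step 3. Construction of the chain}
Fix $\ell\ge1$. We build a rooted tree with levels $k_0+\ell,\dots,k_0$. Its vertices are points of the plane spanned by $\alpha_1$ and $\alpha_2$. Each vertex $z$ of level $k$ comes with a point $m(z)\in\Z^r$ such that
\[
\|q^{-k}z-m(z)\|\le\varepsilon .
\]
The root is $0$. It has level $k_0+\ell$, and $m(0)=0$. A vertex $z$ of level $k>k_0$ has $J$ children of level $k-1$, namely
\[
z_j=z+q^{k-1}(j\varepsilon\sigma+s_je),\qquad 0\le j<J.
\]
Here $s_j\in[0,T]$ is chosen by \eqref{eq.dense} so that $q^{-(k-1)}z_j$ is within $\varepsilon$ of a point $m(z_j)\in\Z^r$. Then
\begin{equation}\label{eq.digit}
\|m(z_j)-q\,m(z)\|\le\varepsilon+(J\varepsilon+T)+q\varepsilon\le2q\varepsilon .
\end{equation}
To a leaf $z=y_1\alpha_1+y_2\alpha_2$ we attach the point $(\lfloor y_1\rfloor,\lfloor y_2\rfloor)\in\Z^2$.

\begin{lemma}\label{lem.ischain}
The attached points are distinct and form a chain $D$ of size $J^\ell$.
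\end{lemma}

\begin{proof}
Order the leaves lexicographically by their indices $j$. Let $z$ precede $z'$, and let $k>k_0$ be the level of their last common ancestor. Then $z'-z=y\sigma+se$, where
\[
y\ge\varepsilon q^{k-1}-J\varepsilon\sum_{h\le k-2}q^h\ge\frac{\varepsilon q^{k-1}}2,\qquad|s|\le T\sum_{h\le k-1}q^h\le2Tq^{k-1}.
\]
Since $\gamma<\varepsilon/(6T)$, we have $y/\gamma\ge3Tq^{k-1}$. So both coefficients in
\[
z'-z=\frac y\gamma\,\hat\alpha_1+\Bigl(\frac y\gamma+s\Bigr)\hat\alpha_2
\]
are at least $Tq^{k-1}\ge\beta$. Both coordinates in the basis $(\alpha_1,\alpha_2)$ therefore increase by at least $1$, and so do their integer parts.
\end{proof}

\subsection*{Conclusion of the proof}
Let $(i,j)\in D$ be attached to the leaf $z$. The exponent $i\alpha_1+j\alpha_2$ of $a_1^ia_2^j$ is within $\beta$ of $z$. It therefore equals $d_*+q^{k_0}m(z)$, where
\[
\|d_*\|\le R_*:=\beta+\varepsilon q^{k_0}.
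\]
Applying \eqref{eq.digit} along the path from the root to $z$, we get $m(z)=\sum_{h=0}^{\ell-1}q^hd_h$ with $\|d_h\|\le2q\varepsilon$.

By Lemma~\ref{lem.digits}, the monomials $a_1^ia_2^j$ with $(i,j)\in D$ span an $\F_p$-vector space of dimension at most
\[
C_0R_*(2C_0q\varepsilon)^\ell=C_0R_*(q/10)^\ell .
\]
On the other hand $|D|\ge(q/5)^\ell$, and $R_*$ does not depend on $\ell$. For large $\ell$, the chain $D$ thus has more subsets than this space has elements. Two subsets have the same sum, and Lemma~\ref{lem.chain}(ii) shows that $(a_1,a_2)$ is not free.\qed

\begin{example}[A limit equal to $5/6$]\label{ex.baumslag}
Let $K=\F_p(t)$. Let $\nu$ be uniform on the twelve maps $x\mapsto ux+\omega$, where $\omega\in\{0,1\}$ and $u^{\pm1}\in\{t,\ 1+t,\ t/(1+t)\}$. We claim that $p_n\to5/6$.

Identify $t^{m_1}(1+t)^{m_2}$ with $(m_1,m_2)$. The valuations at $0,-1,\infty$ are $m_1$, $m_2$ and $-m_1-m_2$. Their kernels cut the plane into six open sectors. A linear map of order six permutes the steps and rotates these sectors. So each sector has limiting probability $1/6$, and the two walks lie in opposite sectors with probability tending to $1/6$.

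If the exponents $\alpha_1,\alpha_2$ lie in sectors that are not opposite, one of the three valuations has the same sign on both. The pair is then free by Lemma~\ref{lem.pingpong}.

Suppose that the sectors are opposite. By Lemma~\ref{lem.chain}(i) we may assume that $\alpha_1,\alpha_2$ are independent. Their open positive cone $\Gamma$ meets each of the three kernels. So any two points of $D_1=\{(0,0),(1,0),(0,1)\}$ differ by an element of $\pm\Gamma$. If $q$ is a large power of $p$, the same is true, for every $\ell$, of the $3^\ell$ points of
\[
D_1+qD_1+\dots+q^{\ell-1}D_1 .
\]
The elements $1,t,1+t$ span a space of dimension two. As in Lemma~\ref{lem.digits}, the corresponding $3^\ell$ monomials therefore span a space of dimension at most $2^\ell$. One coset of $\Z\alpha_1+\Z\alpha_2$ contains a fixed positive proportion of the points. After a translation, these points form a chain in the basis $(\alpha_1,\alpha_2)$. For large $\ell$, two of its subsets have the same sum, so the pair is not free. The claim now follows from Theorem~\ref{thm.shadow}.
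\end{example}

\end{document}
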